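\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem 1.1a}
\newtheorem*{thmB}{Theorem 1.1b}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SCP}{{\rm(SCP)}_{(A,B)}}

\begin{document}

\title{The stochastic Datko--Pazy condition and exponential stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
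Suppose that all orbits of a $C_0$-semigroup are $\ga$-radonifying on $\R_+$, so that its stochastic Cauchy problem has an invariant measure for every rank one noise. We prove that on $C(K)$, and on every $\cL^\infty$-space, the semigroup is then uniformly exponentially stable, although these spaces have no finite cotype. The reason is that on such spaces the mere existence of solutions forces eventual norm continuity. On infinite-dimensional $L^p$-spaces exponential stability follows if and only if $p\le2$ or $p=\infty$. On $L^2(0,1;X)$, with $X$ a $K$-convex space with a basis, it follows if and only if $X$ has cotype $2$.

\bigskip
\noindent{\bf Subject classifications:} Primary: 47D06, 60H15. Secondary: 46B09, 35L40.

\smallskip
\noindent{\bf Key words:} Datko--Pazy theorem, stochastic Cauchy problem, invariant measures, $\ga$-radonifying operators, $\cL^\infty$-spaces, Sudakov minoration, cotype.
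\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $T$ on a Banach space $E$. By a theorem of Datko \cite{Da} and Pazy \cite{Pa1}, the growth bound $\omega_0(T)$ is negative as soon as all orbits lie in $L^p(\R_+,E)$ for one $p\in[1,\infty)$. Haak, van Neerven and Veraar \cite{HNV} studied the Gaussian counterpart of this hypothesis,
\begin{equation}\label{G}
T(\cdot)x\in\ga(\R_+,E)\qquad\text{for all }x\in E.
\end{equation}
They showed that \eqref{G} is preserved when $A$ is replaced by $A+\eps$ for small $\eps>0$, and that it makes the resolvent $R$-bounded on a half-plane $\re\la\ge-\eps$. Their theorem does not give the conclusion of Datko and Pazy, namely $\omega_0(T)<0$. We say that $E$ has the \emph{stochastic Datko property} if \eqref{G} implies $\omega_0(T)<0$ for all $C_0$-semigroups on $E$.

Spaces of cotype $2$ have this property, because for them $\ga(\R_+,E)\subseteq L^2(\R_+,E)$. Some spaces lack it, as Arendt's dilation semigroup on $L^p\cap L^q$ shows \cite{Ar}; cf.\ \cite{GN,NW2}. In general, resolvent bounds give exponential decay only for data in a fractional domain of $A$, with an exponent that depends on the geometry of $E$; see \cite{RV}.

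Spaces of continuous functions look like the worst case. For them $\ga(\R_+,E)$ is contained in no $L^p(\R_+,E)$ with $p<\infty$, and the general resolvent results lose a full power of $A$. Our main result says that they have the stochastic Datko property. It holds for all $\cL^\infty$-spaces, among them $C(K)$, $C_0(\Omega)$, $BUC(\R^d)$ and $c_0$.

\begin{thmA}[first version]
Let $T$ be a $C_0$-semigroup on an $\cL^\infty$-space $E$.
\begin{enumerate}
\item If $T(\cdot)x\in\ga(0,1;E)$ for all $x\in E$, then $T$ is eventually norm continuous.
\item If \eqref{G} holds, then $T$ is uniformly exponentially stable. More precisely,
\[
\omega_0(T)\le-\frac1{2M^2},\qquad M:=\sup_{\|x\|\le1}\|T(\cdot)x\|_{\ga(\R_+,E)}<\infty .
\]
\end{enumerate}
\end{thmA}

The bound in (2) is attained by $T(t)=e^{-t}I$. For the probabilistic formulation consider
\[
\SCP\qquad dU(t)=AU(t)\,dt+B\,dW_H(t),\quad U(0)=0,
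\]
where $W_H$ is a cylindrical Brownian motion over a Hilbert space $H$ and $B:H\to E$ is bounded. Let $B$ have range $\C x$. By results of van Neerven and Weis \cite{NW1,NW2}, a solution exists if and only if $T(\cdot)x\in\ga(0,1;E)$, and an invariant measure exists if and only if $T(\cdot)x\in\ga(\R_+,E)$.

\begin{thmB}[second version]
Let $E$ be an $\cL^\infty$-space, and assume that $\SCP$ has a solution for every rank one $B$. Then $T$ is eventually norm continuous, and the following are equivalent:
\begin{enumerate}
\item $\SCP$ has an invariant measure for every rank one $B$;
\item the spectral bound $s(A)$ is negative;
\item $T$ is uniformly exponentially stable.
\end{enumerate}
\end{thmB}

The closest earlier result known to us concerns one semigroup. Using \cite{BPZ}, Dettweiler and van Neerven \cite{DN} showed that for the rotation group on $C(\T)$ there is no solution for a generic rank one noise. Corollary~\ref{generic} extends this to every group with an unbounded generator on any $\cL^\infty$-space.

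The next two theorems show that Theorem 1.1a is an endpoint phenomenon.

\setcounter{theorem}{1}
\begin{theorem}\label{Lp}
Let $1\le p\le\infty$. An infinite-dimensional $\cL^p$-space has the stochastic Datko property if and only if $p\le2$ or $p=\infty$.
\end{theorem}

For $2<p<\infty$ the failure occurs already for a smooth symmetric hyperbolic system of two equations on the two-dimensional torus (Proposition~\ref{pde}).

\begin{theorem}\label{cotype}
Let $X$ be a $K$-convex Banach space with a Schauder basis. Then $L^2(0,1;X)$ has the stochastic Datko property if and only if $X$ has cotype $2$.
\end{theorem}

We do not know an intrinsic description of all Banach spaces with the property. For background on semigroups we refer to \cite{EN}, and for $\ga$-radonifying operators, type, cotype and $K$-convexity to \cite{HNVW}.

\section{Gaussian sums and $\cL^\infty$-spaces}

All Banach spaces are complex. We write $(\ga_j)$ for independent standard complex Gaussian variables and $(r_j)$ for a Rademacher sequence. For an operator $R$ from a Hilbert space into $E$ let
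\[
\|R\|_\ga:=\sup\Big(\E\Big\|\sum_j\ga_jRh_j\Big\|^2\Big)^{1/2},
\]
the supremum being over finite orthonormal systems. If it is finite, $R$ is \emph{almost summing}. Limits of finite rank operators in this norm are \emph{$\ga$-radonifying}, and the two classes coincide if $E$ does not contain $c_0$. An $E$-valued function $\phi$ is identified with the operator $f\mapsto\int f\phi$ on $L^2$.

We use the following facts from \cite[Chapter 9]{HNVW}. One has $\|R\|\le\|R\|_\ga$ and the ideal property $\|SRV\|_\ga\le\|S\|\,\|R\|_\ga\|V\|$. If $c_2(E)$ and $t_2(E)$ are the Gaussian cotype $2$ and type $2$ constants, then
\begin{equation}\label{tc}
\|\phi\|_{L^2}\le c_2(E)\|\phi\|_\ga,\qquad \|\phi\|_\ga\le t_2(E)\|\phi\|_{L^2}.
\end{equation}
If $E$ is a subspace of an $L^p$-space with $p<\infty$, then
\begin{equation}\label{sq}
\|\phi\|_\ga\eqsim_p\Big\|\Big(\int|\phi(t)|^2\,dt\Big)^{1/2}\Big\|_p .
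\end{equation}

In this section $C$ denotes absolute constants. Sudakov's minoration \cite[Theorem 3.18]{LT} says that if the points of a finite set $V\subseteq\C^m$ have mutual Euclidean distances at least $\eta$, then
\begin{equation}\label{sud}
\eta^2\log\#V\le C\,\E\max_{v\in V}\Big|\sum_j\ga_jv_j\Big|^2 .
\end{equation}
If $y_1,\dots,y_q$ are vectors of norm at least $\eta$ in a Banach space, then by symmetry
\begin{equation}\label{max}
\eta^2\log q\le C\eta^2\,\E\max_{j\le q}|\ga_j|^2\le C\,\E\Big\|\sum_j\ga_jy_j\Big\|^2 .
\end{equation}

The following lemma is the core of the paper. It has two model cases. For the coordinate projections of $\ell^\infty_N$ it is \eqref{max}. For the Fourier projections it is a lower bound of Salem--Zygmund type, which Kashin and Tzafriri \cite{KT} extended to bounded orthonormal systems. The proof shows that a general family contains a large subfamily which behaves like one of the two.

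\begin{lemma}\label{key}
Let $S_1,\dots,S_N$ be operators on $\ell^\infty_n$, and assume that
\begin{itemize}
\item[(i)] $\E\big\|\sum_{j\in J}r_jS_j\big\|\le L(\#J)^{1/2}$ for all $J\subseteq\{1,\dots,N\}$;
\item[(ii)] $\E\big\|\sum_{j=1}^N\ga_jS_jx\big\|^2\le\kappa^2\|x\|^2$ for all $x$;
\item[(iii)] $\|S_j^3\|\ge1$ for all $j$.
\end{itemize}
Then $\log N\le CL^4\kappa^2$.
\end{lemma}

\begin{proof}
Note that $1\le\|S_j\|\le\min\{L,\kappa\}$, and that (ii) also holds for sums over subsets. Let $e_1,\dots,e_n$ be the unit vectors of $\ell^1_n$ and put
\[
G_j:=\Big\{k:\ \|(S_j^2)^*e_k\|_1\ge\frac1{2L}\Big\},\qquad m:=\max_k\#\{j:\ k\in G_j\}.
\]
By (iii) we have $\|S_j^2\|\ge1/L$, so $m\ge1$. We estimate $m$ and $N/m$ separately.

\smallskip
\emph{Step 1: $\log m\le CL^4\kappa^2$.} Fix $k$ such that $J:=\{j:k\in G_j\}$ has $m$ elements. In this step sums over $j$ run over $J$. Put $\mu_j:=S_j^*e_k$. By the inequalities of Khintchine and Minkowski,
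\[
\E\Big\|\sum_jr_jS_j^*\mu_j\Big\|_1\ge\frac1{\sqrt2}\Big(\sum_j\|S_j^*\mu_j\|_1^2\Big)^{1/2}\ge\frac{\sqrt m}{3L}.
\]
Hence there are signs $\eps_j$ and a vector $x$ with $\|x\|\le1$ such that
\begin{equation}\label{corr}
\frac{\sqrt m}{3L}\le\Big|\sum_j\eps_j\langle S_jx,\mu_j\rangle\Big|=\Big|\sum_{l=1}^nv(l)\cdot u(l)\Big|.
\end{equation}
Here $v(l):=(\eps_j(S_jx)(l))_{j\in J}$ and $u(l):=(\mu_j(l))_{j\in J}$ belong to $\C^J$, and the dot is the bilinear pairing. Khintchine's inequality and (i) give
\[
\sum_l|u(l)|\le\sqrt2\,\E\Big\|\sum_jr_j\mu_j\Big\|_1\le\sqrt2\,L\sqrt m .
\]
By (ii), $\sum_j|(S_jy)(l)|^2\le\kappa^2\|y\|^2$ for all $y$ and $l$. Therefore $|v(l)|\le\kappa$, and for $a\in\C^J$,
\[
\sum_l|a\cdot u(l)|=\sup_{\|y\|\le1}\Big|\sum_ja_j(S_jy)(k)\Big|\le\kappa|a| .
\]

Let $\eta:=1/(9L^2)$, and let $V$ be a maximal $\eta$-separated subset of $\{v(1),\dots,v(n)\}$. Since $\max_l|\sum_j\ga_jv_j(l)|=\|\sum_j\ga_j\eps_jS_jx\|$, we obtain $\log\#V\le CL^4\kappa^2$ from \eqref{sud} and (ii). Replacing each $v(l)$ in \eqref{corr} by a nearest point of $V$ gives
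\[
\frac{\sqrt m}{3L}\le\eta\sum_l|u(l)|+\sum_{a\in V}\sum_l|a\cdot u(l)|\le\frac{\sqrt m}{6L}+\kappa^2\,\#V .
\]
Thus $\sqrt m\le6L\kappa^2\,\#V$, which proves the claim.

\smallskip
\emph{Step 2: $\log(N/m)\le CL^4\kappa^2$.} Choose $k_j$ with $\|(S_j^3)^*e_{k_j}\|_1\ge1$, and regard $\nu_j:=S_j^*e_{k_j}$ as a measure on $\{1,\dots,n\}$. Since $\|\nu_j\|_1\le L$,
\[
1\le\sum_l|\nu_j(l)|\,\|(S_j^2)^*e_l\|_1\le L^2|\nu_j|(G_j)+\tfrac12 .
\]
So $|\nu_j|(G_j)\ge1/(2L^2)$.

Let $J$ be a random subset of $\{1,\dots,N\}$ which contains each index independently with probability $1/(2m)$. For $j\in J$ let $H_j$ consist of the points of $G_j$ that lie in no other $G_i$ with $i\in J$. These sets are disjoint. Given that $j\in J$, each point of $G_j$ belongs to $H_j$ with probability at least $\frac12$. Taking expectations, we find a realization of $J$ with
\[
\sum_{j\in J}\Big(|\nu_j|(H_j)-\frac1{8L^2}\Big)\ge\frac N{2m}\Big(\frac1{4L^2}-\frac1{8L^2}\Big)=\frac N{16mL^2}.
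\]
Choose $y_j$ supported in $H_j$ with $\|y_j\|\le1$ and $\langle y_j,\nu_j\rangle=|\nu_j|(H_j)$. The random vector $x:=\sum_{j\in J}r_jy_j$ has norm at most $1$, and
\[
\E\sum_{j\in J}\|S_jx\|\ge\Big|\E\sum_{j\in J}r_j\langle x,\nu_j\rangle\Big|=\sum_{j\in J}|\nu_j|(H_j).
\]
For some realization of $x$ we therefore have $\sum_{j\in J}(\|S_jx\|-1/(8L^2))\ge N/(16mL^2)$. Each term is at most $L$. Hence $\|S_jx\|\ge1/(8L^2)$ for at least $N/(16mL^3)$ indices $j$. Now \eqref{max} and (ii) prove the claim, and with it the lemma.
\end{proof}

Recall from \cite{LP} that $E$ is an \emph{$\cL^p$-space} if, for some $\Lambda\ge1$, every finite-dimensional subspace is contained in a finite-dimensional subspace $F$ which is $\Lambda$-isomorphic to $\ell^p_{\dim F}$.

\begin{proposition}\label{Linf}
Let $E$ be an $\cL^\infty$-space. Let $S_1,\dots,S_N$ be bounded operators on $E$ which satisfy {\rm(i)} and {\rm(ii)} of Lemma~\ref{key} and $\|S_j^3\|\ge\frac12$ for all $j$. Then $\log N\le C_EL^4\kappa^2$, where $C_E$ depends only on $E$.
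\end{proposition}

\begin{proof}
Pick unit vectors $x_j$ with $\|S_j^3x_j\|\ge\frac14$. Choose subspaces $F_0,\dots,F_3$ such that $x_j\in F_0$ and $S_jF_i\subseteq F_{i+1}$ for all $j$ and $i\le2$, together with isomorphisms $u_i:F_i\to\ell^\infty_{n_i}$ satisfying $\|y\|\le\|u_iy\|\le\Lambda\|y\|$. On the $\ell^\infty$-sum of the four spaces $\ell^\infty_{n_i}$ define
\[
\widetilde S_j(z_0,z_1,z_2,z_3):=2\Lambda\,\big(0,\ u_1S_ju_0^{-1}z_0,\ u_2S_ju_1^{-1}z_1,\ u_3S_ju_2^{-1}z_2\big).
\]
These operators satisfy the hypotheses of Lemma~\ref{key} with constants $2\Lambda^2L$ and $2\sqrt3\,\Lambda^2\kappa$.
\end{proof}

\section{Main results}

We now apply Proposition~\ref{Linf} to resolvents. Condition (ii) comes from the Hilbert sequence estimate in the proof of \cite[Theorem 3.1]{HNV}. The outcome is that the set of frequencies at which the resolvent exceeds $1/s$ has measure at most exponential in $s$.

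\begin{theorem}\label{res}
Let $T$ be a uniformly exponentially stable $C_0$-semigroup on an $\cL^\infty$-space $E$. Assume that $\|T(t)\|\le M_0$ for all $t\ge0$ and $\|T(\cdot)x\|_\ga\le M\|x\|$ for all $x\in E$. Then, with $\tau:=42\,C_EM_0^5M^2$,
\[
\big|\{\xi\in\R:\ \|R(i\xi,A)\|>1/s\}\big|\le6M_0s\,e^{\tau s},\qquad s>0.
\]
\end{theorem}

\begin{proof}
Put $\delta:=6M_0s$ and fix $\rho\in[0,1)$. Let $\xi_1,\dots,\xi_N$ be distinct points of $\delta(\Z+\rho)$ with $\|R(i\xi_j,A)\|>1/s$. We check the hypotheses of Proposition~\ref{Linf} for
\[
S_j:=\delta R(\delta+i\xi_j,A)=\int_0^\infty\delta e^{-\delta t}e^{-i\xi_jt}\,T(t)\,dt .
\]
First,
\[
\E\Big\|\sum_{j\in J}r_jS_j\Big\|\le M_0\int_0^\infty\delta e^{-\delta t}\,\E\Big|\sum_{j\in J}r_je^{-i\xi_jt}\Big|\,dt\le M_0(\#J)^{1/2}.
\]
Second, the functions $e^{-i\xi_jt}$ are orthogonal on every interval of length $2\pi/\delta$, so
\[
\int_0^\infty e^{-2\delta t}\Big|\sum_ja_je^{-i\xi_jt}\Big|^2dt\le\frac{2\pi}\delta\sum_{k\ge0}e^{-4\pi k}\sum_j|a_j|^2\le\frac7\delta\sum_j|a_j|^2 .
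\]
By the ideal property, $\E\|\sum_j\ga_jS_jx\|^2\le7\delta M^2\|x\|^2$.

Third, there are unit vectors $x_j\in D(A)$ with $\|(i\xi_j-A)x_j\|<s$. For $k\ge1$ we have $\|S_j^k\|\le M_0$ and
\[
S_j^kx_j-S_j^{k-1}x_j=-\delta^{-1}S_j^k(i\xi_j-A)x_j .
\]
Hence $\|S_j^3x_j-x_j\|\le3M_0s/\delta=\frac12$, and so $\|S_j^3\|\ge\frac12$.

Proposition~\ref{Linf} gives $N\le e^{\tau s}$. Integration over $\rho$ completes the proof.
\end{proof}

The next proof is a variant of Pazy's contour argument for differentiable semigroups \cite[Section 2.4]{Pa2}, with a contour adapted to the resolvent.

\begin{theorem}\label{enc}
Let $T$ be a $C_0$-semigroup on an $\cL^\infty$-space $E$. If every orbit is almost summing on $(0,1)$, then $T$ is eventually norm continuous.
\end{theorem}

\begin{proof}
By the closed graph theorem, $\|T(\cdot)x\|_{\ga(0,1;E)}\le M_1\|x\|$. For $\omega>\max\{\omega_0(T),0\}$ the ideal property yields
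\begin{equation}\label{glob}
\|e^{-\omega\,\cdot}\,T(\cdot)x\|_{\ga(\R_+,E)}\le M_1\sum_{n\ge0}e^{-\omega n}\|T(n)\|\,\|x\| .
\end{equation}
After rescaling we may therefore assume the hypotheses of Theorem~\ref{res}.

The function
\[
d(\xi):=\|R(i\xi,A)\|^{-1}=\inf\{\|(i\xi-A)x\|:\ x\in D(A),\ \|x\|=1\}
\]
is $1$-Lipschitz and bounded below by some $d_0>0$. For $t>2\tau$, Theorem~\ref{res} gives
\begin{equation}\label{int}
\int_\R e^{-td(\xi)/2}\,d\xi=\frac t2\int_0^\infty e^{-ts/2}\,|\{d<s\}|\,ds<\infty .
\end{equation}
Let $\Gamma$ be the Lipschitz curve $\xi\mapsto i\xi-\frac12d(\xi)$. By the Neumann series, the closed region between $\Gamma$ and $i\R$ lies in the resolvent set, and $\|R(\la,A)\|\le2/d_0$ on it.

Let $x\in D(A)$ and $t>0$. The complex inversion formula \cite[Corollary III.5.15]{EN} reads
\[
T(t)x=\lim_{n\to\infty}\frac1{2\pi i}\int_{-in}^{in}e^{\la t}R(\la,A)x\,d\la .
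\]
Since $\la R(\la,A)x=x+R(\la,A)Ax$, the integrals over the horizontal segments which join $\pm in$ to $\Gamma$ are $O(1/n)$. By Cauchy's theorem and the density of $D(A)$,
\[
T(t)=\frac1{2\pi i}\int_\Gamma e^{\la t}R(\la,A)\,d\la,\qquad t>2\tau .
\]
By \eqref{int} this integral converges absolutely in the operator norm, locally uniformly in $t>2\tau$. Hence $T$ is norm continuous on $(2\tau,\infty)$.
\end{proof}

\begin{corollary}\label{generic}
Let $T$ be a $C_0$-semigroup on an $\cL^\infty$-space $E$ which is not eventually norm continuous, for instance a group with an unbounded generator. Then the set of $x\in E$ for which $dU=AU\,dt+x\,dW$, $U(0)=0$, has a solution is of the first category.
\end{corollary}

\begin{proof}
The set is contained in the union of the closed absolutely convex sets $\{x:\|T(\cdot)x\|_{\ga(0,1;E)}\le n\}$. If one of them had an interior point, all orbits would be almost summing on $(0,1)$. This contradicts Theorem~\ref{enc}.
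\end{proof}

\begin{example}
On $c_0$ let $Ae_n=(-\log(n+1)+ie^n)e_n$, $n\ge1$. For arbitrary standard Gaussian variables $g_n$, independent or not, $\E\sup_n|g_n|^2/\log(n+1)\le C$. This gives $\|T(\cdot)x\|_\ga\le C\|x\|$, and \eqref{G} follows by density of the finitely supported vectors. Here $|\{d<s\}|\ge ce^{s/2}$ for large $s$, and $T$ is not eventually differentiable. So the exponential in Theorem~\ref{res} is needed, and Theorem~\ref{enc} cannot be improved to differentiability.
\end{example}

\begin{proof}[Proof of Theorems 1.1a and 1.1b]
Part (1) of Theorem 1.1a is contained in Theorem~\ref{enc}. It implies $\omega_0(T)=s(A)$ by \cite[Corollary IV.3.11]{EN}.

Assume \eqref{G}. Then $M<\infty$ by the closed graph theorem. Let $\la$ be a boundary point of $\sigma(A)$. It is an approximate eigenvalue, so there are unit vectors $x_n$ such that $T(t)x_n-e^{\la t}x_n\to0$ locally uniformly in $t$. We apply
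\[
\Big\|\int_0^\infty f(t)T(t)x_n\,dt\Big\|\le M\|f\|_2
\]
to $f(t)=\mathbf 1_{(0,b)}(t)e^{\bar\la t}$ and let $n\to\infty$. This gives $\int_0^be^{2t\re\la}\,dt\le M^2$ for all $b>0$, that is, $\re\la\le-1/(2M^2)$. Hence $s(A)\le-1/(2M^2)$, which proves (2).

In Theorem 1.1b, eventual norm continuity, (1)$\Rightarrow$(3) and (2)$\Leftrightarrow$(3) now follow. The implication (3)$\Rightarrow$(1) follows by summing over unit intervals as in \eqref{glob}.
\end{proof}

\section{Counterexamples}

Spaces of cotype $2$ have the stochastic Datko property by \eqref{tc} and Datko's theorem. The property passes to complemented subspaces, since a semigroup can be extended by $e^{-t}I$ on a complement. We write $\T=\R/\Z$ and $\tau_th:=h(\cdot+t)$.

\subsection*{Lebesgue spaces}
Fix $2<p<\infty$ and put $\beta:=\frac12-\frac1p$. We use the Rudin--Shapiro recursion \cite{Ru}. Let $\phi$ be a function on $\R$ or $\T$, let $g_0,g_1,\dots$ be real numbers, and define
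\[
h_0:=(\phi,\phi),\qquad h_{k+1}:=W_kh_k,\qquad W_k(u,v):=2^{-1/2}(u-\tau_{g_k}v,\ u+\tau_{g_k}v).
\]
By induction, each component of $h_k$ is $2^{-k/2}$ times a signed sum of the $2^k$ translates of $\phi$ by the subset sums of $g_0,\dots,g_{k-1}$. If these translates have disjoint supports, then
\begin{equation}\label{RS}
\|h_k\|_p=2^{-k\beta}\|h_0\|_p .
\end{equation}
We combine this with a block shift in the manner of Zabczyk \cite{Za}.

\begin{proof}[Proof of Theorem~\ref{Lp}]
The case $p=\infty$ is Theorem 1.1a, and $\cL^p$-spaces with $p\le2$ have cotype $2$. For $2<p<\infty$ every infinite-dimensional $\cL^p$-space contains a complemented copy of $\ell^p$ \cite[Proposition 7.3]{LP}. So it suffices to give a counterexample on $\ell^p$.

Take $g_k=2^{-k-1}$. The operators $W_k^{-1}$ are unitary on $L^2(\T;\C^2)$, uniformly bounded on $L^p(\T;\C^2)$, and commute with translations. Let $\mathcal T_N\subseteq L^p(\T;\C^2)$ consist of the trigonometric polynomials of degree at most $N$. By \eqref{RS} and density, there are $N_n$ such that $W_0^{-1}\cdots W_{n-1}^{-1}$ has norm at least $2^{n\beta-1}$ on $\mathcal T_{N_n}$. Let $E$ be the $\ell^p$-sum of the spaces $E_{n,k}:=\mathcal T_{N_n}$, where $n\ge1$ and $0\le k\le n$. By the Marcinkiewicz--Zygmund inequalities \cite[Section X.7]{Zy}, $E$ is isomorphic to $\ell^p$.

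Let $V$ map $E_{n,k+1}$ to $E_{n,k}$ by $W_k^{-1}$ and vanish on $E_{n,0}$. Its spectral radius $\varrho$ is at least $2^\beta$. As $V$ is similar to $e^{i\theta}V$ for all real $\theta$, we have $\varrho\in\sigma(V)$. Let $U(t)$ be translation by $t$ in every summand. Fix $1<\omega<2^\beta$ and put
\[
T(t):=U(t)e^{t(V-\omega)} .
\]
This is a $C_0$-group with $\|T(t)\|\ge e^{(\varrho-\omega)t}$ for $t\ge0$.

On the other hand, let $[x]:=(\sum_{n,k}\|x_{n,k}\|_2^p)^{1/p}$. Then $[Vx]\le[x]\le\|x\|$, and by \eqref{sq} the $\ga$-norm of $U(\cdot)x$ on any unit interval is at most $C_p[x]$. Expanding the exponential, we get
\[
\|T(\cdot)x\|_{\ga(m,m+1;E)}\le C_pe^{-\omega m}\sum_{j\ge0}\frac{(m+1)^j}{j!}\,[V^jx]\le C_pe^{1-(\omega-1)m}\|x\| .
\]
Summation over $m\ge0$ gives \eqref{G}.
\end{proof}

The same mechanism operates in a partial differential equation. Let $\alpha$ be irrational and $D:=\partial_x+\alpha\partial_y$ on $\T^2$. Take nonnegative $a\in C_c^\infty(0,\frac12)$ and $b\in C_c^\infty(\frac12,1)$ with $a\le4$, $\int a=1$ and $\int b=\pi/4$. Put
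\[
g(y):=\frac1{5+\cos2\pi y},\qquad\rho(x,y):=1+a(x)g(y-\alpha x)\quad(0\le x\le1).
\]
Then $\rho$ is smooth on $\T^2$ and $1\le\rho\le2$. Consider the system
\begin{equation}\label{sys}
\partial_tu=Du+b(x)v,\qquad\rho\,\partial_tv=Dv-b(x)u .
\end{equation}
It is a bounded perturbation of two transport equations, so it generates a $C_0$-group $T$ on $L^p(\T^2;\C^2)$. Smooth data give smooth solutions.

\begin{proposition}\label{pde}
Let $2<p<\infty$. For all $\eps>0$ and $f\in L^p(\T^2;\C^2)$ we have
\[
\|e^{-\eps\,\cdot}\,T(\cdot)f\|_\ga\le C_p\,\eps^{-1/2}\|f\|_p,\qquad\text{while}\qquad\omega_0(T)\ge\tfrac12\beta\log2 .
\]
\end{proposition}

\begin{proof}
A smooth solution $w=(u,v)$ satisfies $\partial_t(|u|^2+\rho|v|^2)=D|w|^2$. In particular it is determined by its initial value $f$. Evaluate this identity at the point $z+s(1,\alpha)$, multiply by $e^{-2\eps(t+s)}$, and integrate over $0<t<t_1$ and $s>0$. Integrating by parts, using $1\le\rho\le2$ and letting $t_1\to\infty$, we obtain
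\[
\int_0^\infty e^{-2\eps t}|w(t,z)|^2\,dt\le2\int_0^\infty e^{-2\eps s}|f(z+s(1,\alpha))|^2\,ds .
\]
Taking $L^{p/2}$-norms proves the first assertion, by \eqref{sq} and density.

For the second, use coordinates $(x,y)=(s,\eta+\alpha s)$. Then $D=\partial_s$, and $\rho=1+a(s-k)g_k$ for $s\in[k,k+1]$, where $g_k:=g(\eta+k\alpha)$. Solve \eqref{sys} for $(t,s)\in\R^2$, with $s$ as the evolution variable and $w(t,0)=(\phi(t),\phi(t))$, where $0\ne\phi\in C_c^\infty(-1,1)$. On $[k,k+\frac12]$ the two components are translated in $t$ with relative shift $g_k$. On $[k+\frac12,k+1]$ they are translated together and rotated by $\pi/4$. Hence $w(t-k,k)=h_k(t)$, and
\[
\|w(\cdot,s)\|_{L^p(\R)}\eqsim\|h_k\|_p\qquad(s\in[k,k+1]).
\]
Moreover $w(t,s)=0$ unless $t$ is within distance $1$ of the interval with endpoints $-s$ and $-2s$.

Fix $n\ge1$. The meromorphic functions $g(\cdot+k\alpha)$ have pairwise distinct poles, so they are linearly independent. Thus there is an interval $I$ of values of $\eta$ on which the subset sums of $g_0,\dots,g_{2n+2}$ are uniformly separated. Shrink $I$ so that the coordinate map is injective on $[-3,2n+4]\times I$. Choose the support of $\phi$ so small that \eqref{RS} holds for $k\le2n+3$ and $\eta\in I$. After multiplication by a nonzero function in $C_c^\infty(I)$, $w$ defines a smooth solution on $\T^2$ for $-2n-2\le t\le1$.

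For $t\in[-2n-2,-2n-1]$ this solution is supported in $n\le s\le2n+3$. For $s\in[0,1]$ it is supported in $-3\le t\le1$. By \eqref{RS} and Fubini's theorem,
\[
\int_{-2n-2}^{-2n-1}\|w(t)\|_p^p\,dt\le C_p2^{-n\beta p}\int_{-3}^1\|w(t)\|_p^p\,dt ,
\]
and the right-hand side is not zero. So $\|T(t)\|\ge c_p2^{n\beta}$ for some $t\in[2n-2,2n+3]$.
\end{proof}

With a small constant damping, \eqref{sys} therefore satisfies \eqref{G} and grows exponentially. By \cite[Theorem 3.2]{HNV} its resolvent is then $R$-bounded on the right half-plane. This may be compared with Montgomery-Smith's counterexample to Gearhart's theorem on $L^p$ \cite{MS}, and with Renardy's hyperbolic equation on $\T^2$ \cite{Re}, whose resolvent is unbounded on vertical lines free of spectrum.

\subsection*{$K$-convex spaces}
Let $X$ be $K$-convex. From now on $C$ and $c$ depend only on $X$. We need two standard facts. For subspaces $Y\subseteq X$ one has $t_2(Y^*)\le Cc_2(Y)$ \cite[Section 7.4]{HNVW}. Also, $X$ has finite cotype, so by a theorem of Maurey and Pisier \cite[Proposition 9.14]{LT} there is $q\in(2,\infty)$ such that
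\begin{equation}\label{MP}
\Big\|\sum_j\zeta_jx_j\Big\|_{L^2(X)}\le C\|\zeta_1\|_q\Big\|\sum_j\ga_jx_j\Big\|_{L^2(X)}
\end{equation}
for independent, identically distributed, symmetric $\zeta_j$. We now put $\beta:=\frac12-\frac1q$.

The next lemma uses sparse independent variables, as Rosenthal did in \cite{Ro}. It embeds $L^2(\T)$ so that concentrated functions keep their norm while flat functions become small.

\begin{lemma}\label{poisson}
Let $Y\subseteq X$ be a nonzero finite-dimensional subspace, $\delta:=1/c_2(Y)$ and $\nu\ge1$. There are a standard probability space $\Omega$, an isometric $C_0$-group $U$ on $L^2(\Omega;Y)$, and operators $J:L^2(\T)\to L^2(\Omega;Y)$ and $Q:L^2(\Omega;Y)\to L^2(\T)$ with
\[
QJ=I,\qquad U(t)J=J\tau_t,\qquad QU(t)=\tau_tQ,
\]
which have the following properties:
\begin{itemize}
\item[(a)] $\|J\|\le2$ and $\|Q\|\le C/\delta$;
\item[(b)] $\|Jh\|\le C\delta\,(\|h\|_2+\nu^{-\beta}\|h\|_q)$ for $h\in L^q(\T)$;
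\item[(c)] there is $\eta>0$ such that $\|\mathbf 1_\Delta QF\|_2\le2\|F\|$ for all $F$ and all $\Delta\subseteq\T$ with $|\Delta|\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_d\in Y$ with $\sum_j\|x_j\|^2=1$ and $\|\sum_j\ga_jx_j\|_{L^2}\le2\delta$. Choose $x_j^*\in Y^*$ with $\|x_j^*\|=\|x_j\|$ and $\langle x_j,x_j^*\rangle=\|x_j\|^2$. Let $\Omega$ carry independent Poisson point processes $\Pi_1,\dots,\Pi_d$ of intensity $\nu$ on $\T$, whose points have independent random signs $\eps_s$. Let $U$ be induced by rotating the points, and put
\[
Z_j(h):=\nu^{-1/2}\sum_{s\in\Pi_j}\eps_sh(s),\qquad Jh:=\sum_jZ_j(h)x_j,\qquad J'h:=\sum_jZ_j(h)x_j^* .
\]
Define $Q$ by $\int_\T(QF)h=\E\langle F,J'h\rangle$. The variables $Z_j(h)$ are independent and symmetric, and $\E Z_j(h)Z_j(h')=\int hh'$. This gives $QJ=I$. The intertwining relations follow from rotation invariance.

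If $\|h\|_2=1$, the $Z_j(h)$ are orthonormal. So \eqref{tc} on $\Omega$ gives $\|Jh\|\le c_2(Y)\,2\delta=2$. By symmetry, $\|J'h\|\le Ct_2(Y^*)\le C/\delta$. This proves (a).

Part (b) follows from \eqref{MP} and the moment inequality $\|Z_1(h)\|_q\le C(\|h\|_2+\nu^{-\beta}\|h\|_q)$ for Poisson integrals \cite[Theorem 4.4.23]{Ap}.

If $h$ is supported in $\Delta$, then $\E|Z_j(h)|\le(\nu|\Delta|)^{1/2}\|h\|_2$. By independence,
\[
\|J'h\|^2\le\E\Big(\sum_j|Z_j(h)|\,\|x_j\|\Big)^2\le(1+d\nu|\Delta|)\|h\|_2^2 .
\]
By duality, (c) holds with $\eta=1/(d\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cotype}]
If $X$ has cotype $2$, so does $L^2(0,1;X)$. Assume that $X$ does not have cotype $2$. We construct a bounded semigroup which satisfies \eqref{G} and is not uniformly exponentially stable.

\smallskip
\emph{Step 1: the spaces.} Among the spans of initial segments of the basis, choose a sequence whose cotype $2$ constants increase at least by the factor $e$ at each step. Repeat each member $Y$ an integer number $m\ge t_2(L^2(0,1;Y))^2$ of times, and give each copy the weight $1/m$. This yields spaces $Y_k$ and weights $w_k\le1$, $k\ge1$. With $\delta_k:=1/c_2(Y_k)$ and $\sigma_k:=w_1+\dots+w_k$ we have $\sigma_k\to\infty$, the $\delta_k$ are nonincreasing, and
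\begin{equation}\label{del}
\delta_k/\delta_l\le e^{1-(\sigma_k-\sigma_l)},\qquad l\le k .
\end{equation}

Apply Lemma~\ref{poisson} to $Y_k$ with an intensity $\nu_k$, obtaining $E_k:=L^2(\Omega_k;Y_k)$ and $U_k,J_k,Q_k,\eta_k$. If the $\nu_k$ are successively chosen large enough, then
\begin{equation}\label{JQ}
\|J_kQ_l\|\le C,\qquad l<k .
\end{equation}
Indeed, let $\|F\|\le1$ and $h:=Q_lF$. By (a) there is $\theta_l$, independent of $F$, such that $\Delta:=\{|h|>\theta_l\}$ has measure at most $\eta_l$. Then $\|J_k(\mathbf 1_\Delta h)\|\le4$ by (a) and (c), while (a) and (b) give
\[
\|J_k(\mathbf 1_{\T\setminus\Delta}h)\|\le C\delta_k\big(C/\delta_l+\nu_k^{-\beta}\theta_l\big).
\]
One more lower bound on $\nu_k$ will be imposed in Step 3.

\smallskip
\emph{Step 2: the semigroups.} Give $\C^n$ the norm $(\sum_kw_k|a_k|^2)^{1/2}$, and define
\[
(Ga)_k:=(a_{k-1}-a_k)/w_k,\qquad a_0:=0 .
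\]
The matrix $P(t):=e^{tG}$ is lower triangular. Its entries $p_{kl}(t)$ are nonnegative, do not depend on $n$, and decay exponentially; in particular $p_{kk}(t)=e^{-t/w_k}$. Since $G$ is dissipative, $\|P(t)\|\le1$. On $E_1\oplus\dots\oplus E_n$, with the norm $(\sum_kw_k\|F_k\|^2)^{1/2}$, put
\[
(T_n(t)F)_k:=U_k(t)\Big(p_{kk}(t)F_k+\sum_{l<k}p_{kl}(t)J_kQ_lF_l\Big).
\]
As $Q_lJ_l=I$, this is a $C_0$-semigroup. By \eqref{JQ}, $\|T_n(t)\|\le C$.

Let $h\in L^2(\T)$ be a unit vector supported in a set of measure $\min_{k\le n}\eta_k$. By (a) and (c), $\frac12\le\|J_kh\|\le2$ for $k\le n$. Testing on $F=(a_kJ_kh)_k$ gives $\|T_n(t)\|\ge\frac14\|P(t)\|$. Moreover $G$ maps $(\sigma_k)_k$ to $(-1,\dots,-1)$, and $\sum_kw_k\sigma_k^2\ge\sigma_n^3/3$. So $\|G^{-1}\|\ge\sigma_n/\sqrt3$. Hence the $T_n$ admit no exponentially decaying bound that is uniform in $n$.

\smallskip
\emph{Step 3: the estimate $\|T_n(\cdot)F\|_\ga\le C\|F\|$.} We have
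\[
\|T_n(\cdot)F\|_\ga^2\le\sum_kw_k\|(T_n(\cdot)F)_k\|_\ga^2 .
\]
By \eqref{tc} and the choice of the weights, the diagonal term satisfies
\[
\|p_{kk}(\cdot)U_k(\cdot)F_k\|_\ga^2\le\tfrac12w_k\,t_2(E_k)^2\|F_k\|^2\le\|F_k\|^2 .
\]
The rest of the $k$-th component is $J_k\phi_k(t)$, where $\phi_k(t):=\sum_{l<k}p_{kl}(t)\tau_tQ_lF_l$.

Since the $p_{kl}$ decay exponentially, (a) gives
\[
\Big(\int_0^\infty|\phi_k(t)(s)|^2\,dt\Big)^{1/2}\le b_k\|F\|\qquad(s\in\T),
\]
where $b_k$ depends neither on $n$ nor on the intensities. By Bessel's inequality and the equivalence of Gaussian moments, the operator associated with $\phi_k$ has $\ga$-norm at most $Cb_k\|F\|$ into $L^q(\T)$. We require $\nu_k^{-\beta}b_k\le2^{-k}$. Applying (b) to Gaussian sums, we then get
\[
\|J_k\phi_k\|_\ga\le C\delta_k\|\phi_k\|_{L^2(\R_+,L^2(\T))}+C2^{-k}\|F\| .
\]

Put $\mu_k:=\prod_{l\le k}(1+w_l)^{-1}$. By \eqref{del}, $\delta_k/\delta_l\le e\,\mu_k/\mu_l$ for $l\le k$. So (a) gives
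\[
\delta_k\|\phi_k(t)\|_2\le C(\widetilde P(t)f)_k,\qquad f:=(\|F_l\|)_l,\quad\widetilde P(t):=\big(\mu_kp_{kl}(t)\mu_l^{-1}\big)_{k,l}.
\]
The generator $\widetilde G$ of $\widetilde P$ satisfies
\[
\re\langle\widetilde Ga,a\rangle=\sum_k\Big(\frac{\re(a_{k-1}\bar a_k)}{1+w_k}-|a_k|^2\Big)\le-\frac12\sum_k\Big(1-\frac1{(1+w_k)^2}\Big)|a_k|^2\le-\frac14\|a\|^2 .
\]
Thus $\|\widetilde P(t)\|\le e^{-t/4}$, and $\sum_kw_k\delta_k^2\|\phi_k\|_{L^2(\R_+,L^2(\T))}^2\le C\|F\|^2$. This proves the estimate.

\smallskip
The $\ell^2$-sum of the $T_n$ is a bounded $C_0$-semigroup. It satisfies \eqref{G} by Step 3, and it is not uniformly exponentially stable by Step 2. The $Y_k$ are uniformly complemented in $X$, so the space on which it acts is isomorphic to a complemented subspace of $L^2(0,1;X)$.
\end{proof}

\end{document}
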